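# A short proof of the classification of local CR maps of generalized ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monti and Morbidelli classified the local CR diffeomorphisms of a generalized ellipsoid by computing its Tanaka–Webster and Chern–Moser invariants. We give a short proof that uses no connection or curvature. The Hessian of the polarized defining function is a rational function of its gradient. The poles of this function force every local CR map to permute finitely many explicit foliations. Every leaf meets the hypersurface in a sphere, and the theorem follows by looking at linear fractional maps between the leaves.

## 1. Introduction

### The theorem

Fix integers $k\ge0$, $\nu\ge 0$ and $n_1,\dots,n_k\ge2$ with $n=n_1+\dots+n_k+\nu\ge1$. Put
$$V=\mathbb C^{n+1}=V_1\oplus\dots\oplus V_k\oplus V_0,\qquad V_j=\mathbb C^{n_j},\qquad V_0=\mathbb C^{\nu}\times\mathbb C .$$
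We write $z=(z_1,\dots,z_k,z_0)$ and $z_0=(u,w)$. A subscript on a vector or a map denotes its component in the corresponding summand, regarded as a vector of $V$. The indices $j,l$ always run from $1$ to $k$. A dot denotes the bilinear product.

Let $m_1,\dots,m_k$ be positive real numbers different from $1$, and set
$$h(z_0)=\operatorname{Im}w-|u|^2,\qquad M=\Big\{z:\ \sum_j|z_j|^{2m_j}=h(z_0),\ \ z_1,\dots,z_k\neq0\Big\}.$$
The hypersurface $M$ is real analytic and strictly pseudoconvex. Consider the maps
$$
\begin{aligned}
I(z)&=\big(z_1/w^{1/m_1},\dots,z_k/w^{1/m_k},\ u/w,\ -1/w\big),\\
\delta_r(z)&=\big(r^{1/m_1}z_1,\dots,r^{1/m_k}z_k,\ ru,\ r^2w\big),\\
\phi_a(z)&=\big(z_1,\dots,z_k,\ u+\alpha,\ w+t+i|\alpha|^2+2i\,u\cdot\bar\alpha\big),\\
\psi(z)&=\phi_b\big(B_1z_{\sigma(1)},\dots,B_kz_{\sigma(k)},\ B_0u,\ w\big).
\end{aligned}
$$
Here $r>0$, $a=(\alpha,t+i|\alpha|^2)$ with $\alpha\in\mathbb C^\nu$ and $t\in\mathbb R$, and $b$ has the same form as $a$. The matrices $B_0,\dots,B_k$ are unitary, and $\sigma$ is a permutation with $n_{\sigma(j)}=n_j$ and $m_{\sigma(j)}=m_j$. Powers are principal values. If $k\ge1$, then $M$ lies in the open set $\{z:h(z_0)>0\}$, and all four maps are automorphisms of this set that preserve $M$.

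**Theorem.** *Let $f:N\to N'$ be a CR diffeomorphism of class $C^1$ between connected open subsets of $M$. Then*
$$f=\psi\circ\delta_r\circ J\circ\phi_a$$
*for some $\psi$, $r$ and $a$, where $J$ is either $I$ or the identity.*

For integers $m_j\ge2$ and smooth $f$, this is the main theorem of Monti and Morbidelli [MM, Theorem 2.2]. In their notation, $k=s-1$, $\nu=n_s$, $u=z_s$ and $w=z^{n+1}$.

### Previous work

The case $k=0$ is the classical theorem of Poincaré, Tanaka and Alexander [A]. Sunada [S] described the global automorphisms of generalized ellipsoids. Dini and Selvaggi Primicerio [DS] proved that local automorphisms extend to global ones (see the account in [MM]). Monti and Morbidelli recovered both results by proving the theorem directly. Hayashimoto [H] later used their decomposition of the CR bundle to study globally defined proper maps. I know of no later proof of the local theorem. The theorem fails if blocks with $n_j=1$ are allowed [LS].

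### What is new

The contribution of this note is the proof. The argument of [MM] has three parts, which are replaced as follows.

| In [MM] | Here |
|---|---|
| Computation of the connection, the curvature tensors and a Chern-invariant cone (§§1, 3) | One second derivative and the location of its poles (Lemmas 1 and 2) |
| A separate curvature argument to exclude an exchange of two components of the cone (§5) | An invertible matrix of size at least $2$ does not have rank one (Step 2) |
| Solution of an overdetermined system for the CR factor, and classification of Levi isometries (§4) | Inspection of linear fractional maps (Steps 2–4) |

Real exponents and $C^1$ maps come at no extra cost.

Several ingredients are borrowed. Polarizing the defining function to obtain an invariant second order system goes back to B. Segre; see [W, Su]. Looking for an invariant cone, and applying the Poincaré–Alexander theorem to one block of variables, are ideas of [MM]. Our cone lives in the ambient space and meets the complex tangent space of $M$ in theirs. The substitution $\tau=t^m$ is standard for blocks of dimension one [LS].

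## 2. Classical facts

We use three textbook facts. None of them is specific to generalized ellipsoids.

**Fact 1** (reflection principle of Lewy and Pinchuk [L, P]; see also [PSS, Theorem 4.3]). *A $C^1$ CR diffeomorphism between real analytic strictly pseudoconvex hypersurfaces of $\mathbb C^{n+1}$ extends biholomorphically to a neighbourhood of each point.*

This is the one substantial input that [MM] does not use. It serves only to replace $f$ by a holomorphic map.

By a *ball* we mean a Euclidean ball or its projective image, the Siegel domain $\{(y,w):\operatorname{Im}w>|y|^2\}$.

**Fact 2** (Poincaré–Alexander [A]). *Let $D,D'\subset\mathbb C^d$ be balls, with $d\ge2$. A biholomorphic map defined near a point of $\partial D$ that sends $\partial D$ into $\partial D'$ is the restriction of a projective (that is, linear fractional) transformation mapping $D$ onto $D'$.*

This fact is also used in [MM]. The appendix derives it from Lemma 1.

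**Fact 3** (automorphisms of the ball; [R, Chapter 2], [G, Chapter 4]).

(a) *An automorphism of the unit ball that fixes $0$ is unitary.*

(b) *Every projective automorphism $T$ of $D_0=\{h>0\}\subset V_0$ is the $V_0$-component of some map $\psi\circ\delta_r\circ J\circ\phi_a$.*

To see (b), note that on $V_0$ the maps $\phi_a$ act transitively on $\partial D_0$, and $I$ exchanges $0$ with the boundary point $\infty$. So some $J\circ\phi_a$ sends $T^{-1}(\infty)$ to $\infty$. Then $T\circ(J\circ\phi_a)^{-1}$ lies in the stabilizer of $\infty$, which is the group of Heisenberg similarities $\psi\circ\delta_r$.

## 3. The invariant cone

In this section $F$ is a biholomorphic map, defined near a point $p\in M$, that sends $M$ into $M$. Primes on functions denote derivatives in $z$. For $v\in V$ and a covector $\xi\in V^*$, put
$$H_z(\xi,v)=\sum_j(m_j-1)\,\frac{\xi(v_j)^2}{\xi(z_j)} .$$

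**Lemma 1.** *Let $z$ be near $p$ and let $A=F'(z)$. Then*
$$H_z(\xi,v)-H_{F(z)}(\xi\circ A^{-1},Av)=\xi\big(A^{-1}F''(z)(v,v)\big)\tag{1}$$
*whenever $\xi\ne0$, $\xi(v)=0$, and no denominator vanishes.*

*Proof.* For $\zeta=(\zeta_1,\dots,\zeta_k,\mu,\omega)\in V$ let
$$\rho(z,\zeta)=\sum_j(z_j\cdot\zeta_j)^{m_j}+u\cdot\mu-\frac{w-\omega}{2i}.$$
This function is holomorphic near $(q,\bar q)$ for every $q\in M$. If $\xi=\rho'(z,\zeta)$, then $\xi(v_j)=m_j(z_j\cdot\zeta_j)^{m_j-1}(v_j\cdot\zeta_j)$. Therefore
$$\rho''(z,\zeta)(v,v)=\sum_jm_j(m_j-1)(z_j\cdot\zeta_j)^{m_j-2}(v_j\cdot\zeta_j)^2=H_z(\xi,v).\tag{2}$$

Both $\rho(z,\bar z)$ and $\rho(F(z),\overline{F(z)})$ are real analytic defining functions of $M$ near $p$, so their quotient is real analytic and nonzero. Replacing $\bar z$ by $\zeta$ in the power series gives
$$\rho\big(F(z),\bar F(\zeta)\big)=\lambda(z,\zeta)\,\rho(z,\zeta)$$
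near $(p,\bar p)$, where $\bar F(\zeta)=\overline{F(\bar\zeta)}$ and $\lambda$ is holomorphic and nonzero.

Differentiate this identity once and twice in $z$, at a point where $\rho(z,\zeta)=0$. Let $\xi=\rho'(z,\zeta)$, $\eta=\rho'(F(z),\bar F(\zeta))$ and $v\in\ker\xi$. By (2) we get
$$\eta\circ A=\lambda\xi,\qquad H_{F(z)}(\eta,Av)+\eta\big(F''(z)(v,v)\big)=\lambda H_z(\xi,v).$$
Since $H$ is homogeneous of degree one in the covector, this proves (1) for $\xi$ and its nonzero multiples.

For fixed $z$, these covectors fill an open subset of $V^*$. Indeed, the equation $\rho(z,\zeta)=0$ only determines $\omega$, and the components of $\xi$ are
$$\xi_j=m_j(z_j\cdot\zeta_j)^{m_j-1}\zeta_j,\qquad \mu,\qquad -1/(2i).$$
The map $\zeta_j\mapsto\xi_j$ is locally invertible, because $z_j\cdot\xi_j=m_j(z_j\cdot\zeta_j)^{m_j}$ locally determines $z_j\cdot\zeta_j$.

Finally, fix $e,x\in V$ and substitute $v=\xi(e)x-\xi(x)e\in\ker\xi$ in (1). The result is an identity between rational functions of $\xi$. It holds on an open set, hence wherever the denominators are nonzero. Every pair $(\xi,v)$ in the statement arises in this way: take $x=v$ and $e$ with $\xi(e)=1$. ∎

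For the rest of this section let $k\ge1$. The right side of (1) is linear in $\xi$, so the two terms on the left have the same poles. To use this, define, for $z$ with all $z_j\ne0$,
$$R_z=\mathbb Cz_1\oplus\dots\oplus\mathbb Cz_k\oplus V_0,\qquad C_z=V_1\cup\dots\cup V_k\cup R_z .$$

**Lemma 2.** *Let $v\notin\mathbb Cz_1\cup\dots\cup\mathbb Cz_k$, so that $H_z(\cdot,v)$ restricts to a rational function on the hyperplane $v^\perp=\{\xi:\xi(v)=0\}$. This function is linear if and only if $v\in C_z$.*

*Proof.* If $v\in V_j$, the function is zero. If $v\in R_z$, say $v_j=t_jz_j$, it equals $\sum_j(m_j-1)t_j^2\,\xi(z_j)$, which is linear.

Now let $v\notin C_z$. Choose $j$ with $v_j\notin\mathbb Cz_j$. The projection to $V_j$ is then injective on the plane $\Pi$ spanned by $v$ and $z_j$. So $\Pi$ contains none of the nonzero vectors $v-v_j$ and $z_l$ $(l\neq j)$. In particular $v_j\notin\Pi$.

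Hence some covector $\xi^0$ vanishes on $\Pi$, but not on $v_j$ or on any $z_l$ with $l\ne j$. As $\xi\to\xi^0$ in $v^\perp$, the $j$-th term of $H_z(\xi,v)$ tends to infinity while the other terms stay bounded. So the function is not linear. ∎

**Corollary 3.** *For $z$ near $p$, the map $F'(z)$ sends the subspaces $V_1,\dots,V_k,R_z$ onto the subspaces $V_1,\dots,V_k,R_{F(z)}$, in an order that does not depend on $z$.*

*Proof.* By Lemmas 1 and 2, the sets $C_z$ and $F'(z)^{-1}C_{F(z)}$ agree outside finitely many lines. Both are finite unions of subspaces of dimension at least $2$, so they are equal. The listed subspaces are exactly the maximal subspaces of $C_z$ and of $C_{F(z)}$, so $F'(z)$ matches them bijectively. By continuity the matching is locally constant. ∎

## 4. Proof of the theorem

For $k=0$ the theorem is Facts 1, 2 and 3(b), so let $k\ge1$. By Fact 1, $f$ is real analytic. Since $N$ is connected, it suffices to prove the formula near one point $p\in N$, where $f$ extends to a biholomorphic map $F$. We work in a small product neighbourhood of $p$.

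### Step 1. The leaves meet $M$ in spheres

The spaces $V_j$ and $R_z$ are the tangent spaces at $z$ to the fibres of the submersions
$$z\mapsto z-z_j\qquad\text{and}\qquad z\mapsto([z_1],\dots,[z_k])\in\mathbb P(V_1)\times\dots\times\mathbb P(V_k).$$
We call these fibres *leaves*. Near $q\in M$, the leaves through $q$ are $q+V_1,\dots,q+V_k$ and $R_q$. We give them the following coordinates.

- On $q+V_j$ use $y=z_j$. There $M$ is the boundary of the ball $\{|y|<|q_j|\}$.
- On $R_q$ write $z_j=t_jq_j/|q_j|$, put $\tau_j=t_j^{m_j}$, and use $(\tau,z_0)$ as coordinates near $q$. There $M$ is the boundary of the Siegel domain $D=\{|\tau|^2<h(z_0)\}$.

All leaves have dimension at least $2$. By Corollary 3, $F$ maps each leaf through $q$ locally biholomorphically to a leaf through $F(q)$. Fact 2 therefore gives:

> $(*)$ In these coordinates, the restriction of $F$ to any leaf through $q\in M$ is a projective transformation of one ball onto the other.

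### Step 2. The leaves $p+V_j$

Let $T$ be the projective transformation induced by $F$ on $p+V_j$. It is finite at the centre $y=0$ of the ball, so
$$T(y)=T(0)+\frac{Ly}{1+\ell(y)},\qquad T'(y)\,y=\frac{Ly}{(1+\ell(y))^2},\tag{3}$$
where $L$ is an invertible linear map and $\ell$ is a linear form. At a point $z$ of this leaf, the vector $y=z_j$ spans the line $V_j\cap R_z$.

Suppose that $F'(z)V_j=R_{F(z)}$. Then $F'(z)R_z=V_l$ for some fixed $l$. So $F'(z)z_j$ lies in $R_{F(z)}\cap V_l$, which is the direction of the $\tau_l$-axis. By (3), $Ly$ lies in one fixed line for all $y$ near $p_j$. This is impossible, since $L$ is invertible and $n_j\geq2$.

Hence there is a permutation $\sigma$ with
$$F'(z)V_{\sigma(j)}=V_j,\qquad F'(z)R_z=R_{F(z)}.$$
In particular $n_{\sigma(j)}=n_j$, the component $F_0$ depends only on $z_0$, and $F_j$ depends only on $(z_{\sigma(j)},z_0)$.

Now apply (3) on the leaf $p+V_{\sigma(j)}$, where $T(y)=F_j(y,p_0)$. The nonzero vector $T'(y)y$ lies in $V_j\cap R_{F(z)}=\mathbb C\,T(y)$. So $T(0)\in\mathbb C\,Ly$ for all $y$ near $p_{\sigma(j)}$. Taking two linearly independent values of $y$ gives $T(0)=0$. By Fact 3(a),
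$$F_j(y,p_0)=c_jB_jy,\qquad c_j>0,\quad B_j\text{ unitary}.\tag{4}$$

### Step 3. Normalizing $F_0$

By $(*)$ on the leaf $R_p$, the map $F_0(z_0)$ is the $V_0$-component of a projective automorphism of $D$. So $F_0$ is linear fractional. Its differential is invertible, because that of $F$ is. It maps $D_0$ onto $D_0$, because $D_0$ is the projection of $D$ to $V_0$.

By Fact 3(b), $F_0$ is the $V_0$-component of some $G=\psi\circ\delta_r\circ J\circ\phi_a$. Replace $F$ by $F\circ G^{-1}$ and $p$ by $G(p)$. Steps 1 and 2 apply to the new map, and now $F_0(z)=z_0$. It remains to show that
$$F(z)=(B_1z_{\sigma(1)},\dots,B_kz_{\sigma(k)},z_0)\qquad\text{and}\qquad m_{\sigma(j)}=m_j,\tag{5}$$
since such a map can be absorbed into $\psi$.

### Step 4. The leaves $R_q$

Let $q\in M$ be near $p$. By $(*)$, $F$ induces on $R_q$ a projective automorphism of $D$ whose $V_0$-component is $z_0$. Its denominator times $w$ is thus an affine function, so the denominator is constant. The automorphism therefore has the form
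$$(\tau,z_0)\mapsto(U\tau+\gamma(z_0),\,z_0)$$
with a constant matrix $U$.

For each $z_0\in D_0$, the affine map $\tau\mapsto U\tau+\gamma(z_0)$ sends the ball $\{|\tau|^2<h(z_0)\}$ onto itself, so it fixes the centre. Thus $\gamma=0$, and $\partial F_j/\partial z_0$ vanishes at $q$ for every $j$.

A holomorphic function that vanishes on a real hypersurface vanishes identically. So $F_j$ does not depend on $z_0$, and (4) gives $F_j(z)=c_jB_jz_{\sigma(j)}$.

Finally, every $(z_1,\dots,z_k)$ near $(p_1,\dots,p_k)$ can be completed to a point of $M$ near $p$ by adjusting $\operatorname{Im}w$. Since $F$ preserves both $M$ and $z_0$,
$$\sum_j\big(c_j|z_{\sigma(j)}|\big)^{2m_j}=h(z_0)=\sum_j|z_j|^{2m_j}.$$
Varying one $|z_{\sigma(j)}|$ at a time gives $m_{\sigma(j)}=m_j$ and $c_j=1$. This proves (5) and the theorem. ∎

## Appendix. Fact 2 follows from Lemma 1

We include this classical argument for completeness. After projective changes of coordinates, $D=D'$ is the Siegel domain in $\mathbb C^d$. Let $F$ be the given map.

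Lemma 1 with $k=0$ says that the quadratic map $Q(v)=(F')^{-1}F''(v,v)$ satisfies $Q(v)\in\mathbb Cv$ for all $v$. In coordinates, $Q^av^b=Q^bv^a$. So $v^a$ divides $Q^a$, and $Q(v)=2\beta(v)v$ for a linear form $\beta$ depending on $z$. That is,
$$\partial_a\partial_bF=\beta_a\,\partial_bF+\beta_b\,\partial_aF .$$
Taking a trace gives $\partial_a\log\det F'=(d+1)\beta_a$. Hence $g=(\det F')^{-1/(d+1)}$ satisfies $\partial_ag=-\beta_ag$, and
$$\partial_a\partial_b(gF)=(\partial_a\partial_bg)\,F .$$
Apply $\partial_c$ and use symmetry in $b,c$ to get $(\partial_a\partial_bg)\,\partial_cF=(\partial_a\partial_cg)\,\partial_bF$. For $c\neq b$ the vectors $\partial_bF$ and $\partial_cF$ are independent, so $\partial_a\partial_bg=0$. Thus $g$ and $gF$ are affine, and $F$ is projective.

The boundary of $D$ in $\mathbb P^d$ is a compact connected real analytic hypersurface, so by analytic continuation $F$ maps it onto itself. Of the two components of its complement, $D$ is the one that contains no projective line. Hence $F(D)=D$. ∎
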